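\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dist}{\mathcal{D}}
\newcommand{\boxes}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pb}{\textsc{Pandora's Box}}

\title{Pandora's Box with Markov Correlations:\\
A Constant Approximation to the Fully-Adaptive Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

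\begin{document}
\maketitle

\begin{abstract}
In \pb{} we pay to open boxes with random contents, and we minimize the opening costs plus the smallest value found. For correlated values, Weitzman's rule is known to be within a constant factor of the best strategy that opens boxes in a \emph{fixed order}. Such strategies cannot use what they see to decide where to look. Already on a three-state Markov chain they lose a factor $\Omega(n/\log n)$ against the true optimum.

We give a polynomial-time constant-factor approximation to the optimal \emph{fully-adaptive} strategy whenever the boxes form a Markov chain. The transition matrices and costs are arbitrary, and boxes may be opened in any order. Exact optimization is NP-hard in this setting. With equal costs, we also obtain a constant factor for every tree-structured distribution, and a factor $O(w)$ for graphical models of treewidth $w$. For trees, polynomially many samples suffice, even when the tree is unknown.
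\end{abstract}

\section{Introduction}
When alternatives are costly to inspect, an inspection serves two purposes. It may turn up a good option, and it may tell us where the good options are. A dry well says something about the neighboring sites, and a failed design says something about similar designs.

The standard model of costly search is \pb{}, due to Weitzman~\cite{Wei79}. There are $n$ boxes with known opening costs and random values. We open boxes one at a time, and we pay the opening costs plus the value of the box we finally take. Weitzman found the optimal rule for independent values, where an inspection serves only the first purpose.

Chawla et al.~\cite{CGT20} began the algorithmic study of correlated values. They compete with the best \emph{partially-adaptive} strategy, which fixes its order in advance and adapts only its stopping time. Gergatsouli and Tzamos~\cite{GT23} showed that Weitzman's rule, with the reservation values recomputed after each step, is a $4.428$-approximation to this benchmark. Bansal, Huang and Zhu~\cite{BHZ25} then reached the optimal factor $4$. However, a fixed order still cannot use one box to locate another.

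Much less is known against the true, \emph{fully-adaptive} optimum. The algorithms of~\cite{CGMT21} need either an explicit list of the $m$ possible outcomes, in which case they lose a factor $O(\log m)$, or a mixture of a few well-separated product distributions. Neither covers the classical model in which similar alternatives have similar values, namely a Markov process indexed by the alternatives~\cite{Kus64,Cal11}. This raises the question of whether the true optimum can be approximated efficiently under such correlations.

\subsection{Our Contribution}
We answer this question positively. Each box has one of $K$ states, which determines its value and is seen when the box is opened. All approximation factors below are against the fully-adaptive optimum, and we have not optimized the constants.

\begin{itemize}
\item \textbf{Markov chains}: we give a deterministic polynomial-time $200$-approximation for arbitrary costs and arbitrary, position-dependent transition matrices (Theorem~\ref{thm:main}). We assume no mixing, no bound on the strength of the correlations, and no constraint on the opening order. For example, the values may be any nonnegative function of a simple random walk. We know of no earlier nontrivial guarantee for this problem.

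\item \textbf{Graphical models}: with equal costs, we obtain a factor $400$ for every tree-structured distribution. For treewidth $w$ we obtain $400(w+1)$, in time polynomial in the input size and $K^{w+1}$ (Corollary~\ref{cor:tw}). On trees, it is enough that no branching box costs much more than its descendants.

\item \textbf{Learnability}: with equal costs, the factor $400$ can be achieved from $\widetilde O(K^3n^3)$ samples of a tree-structured distribution on an unknown tree (Theorem~\ref{thm:learning}). For general distributions the fully-adaptive optimum is not learnable from polynomially many samples~\cite{CGT20}.

\item \textbf{Lower bounds}: on a three-state chain with equal costs, all partially-adaptive strategies and both variants of Weitzman's rule from~\cite{GT23} lose a factor $\Omega(n/\log n)$. Computing an optimal strategy for a chain is NP-hard (Section~\ref{sec:lower}).
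\end{itemize}

Opening a box cuts a chain into two conditionally independent pieces. The pieces cannot be optimized separately, since they compete to supply a single good box. Whittle's bound~\cite{Whi80} handles such competition by letting each piece know in advance how the others will turn out. We apply this relaxation recursively, at every cut, and obtain a \emph{reservation distribution} for every piece. The difficulty is that the recursion may be $n$ levels deep, so we cannot afford to lose a constant factor at each level.

Two ideas avoid this loss. First, we prove that the recursive bound, like a true value function, can only improve in expectation when a box is revealed. This holds for every box and for all outside options simultaneously (Lemma~\ref{lem:mono}). A box that is right for one outside option therefore does no harm for the others. Second, we use a potential in which each piece is counted only with a small constant probability. The potential gains when one promising piece splits into many. This gain turns progress for a single outside option into progress for a whole interval of them (Lemma~\ref{lem:round}).

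\subsection{Related Work}
Besides the results above, \cite{CGMT21} relates the fully-adaptive problem with explicit support to \textsc{Uniform Decision Tree}. It also gives a constant approximation in time $n^{\widetilde O(m^2/\varepsilon^2)}$ for mixtures of $m$ product distributions whose marginals are identical or $\varepsilon$-separated. Weitzman's rule with full posterior updates is used as a heuristic in Bayesian optimization~\cite{XAF24}. For Brownian motion specifically, there are sample-efficient algorithms for locating the maximum~\cite{GVM18}. Online problems under Markov random fields of bounded weighted degree are studied in~\cite{GGPS25}.

The closest model to ours is that of Yang et al.~\cite{YZMX25}. Their values are Markov along a forest, but a box may be opened only after its parent. As in branching bandits~\cite{Wei88,KO03} and in \pb{} with order constraints~\cite{BFLL20}, there is then no choice of where to cut, and an index rule is optimal. Krause and Guestrin~\cite{KG09} choose observations in a chain optimally, in any order, by dynamic programming over sub-chains. We use the same subproblems. Their rewards add up over the pieces, whereas ours is a minimum.

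Whittle's bound for independent decision processes is developed in~\cite{Whi80,BS13}. We take its representation by surrogate random costs from~\cite{KWW16,CCHS24}. It has been used to design approximation algorithms for a given collection of independent processes~\cite{CCHS24,CCD25}. In our problem each action creates new processes. Finally, our outer loop of geometrically growing thresholds is standard for latency objectives~\cite{BCC94,INZ16}, and \cite{CGMT21} also reduces \pb{} to a sequence of threshold problems.

\section{Preliminaries}\label{sec:prelim}
We are given a set $\boxes$ of $n$ boxes. Box $b$ has a cost $c_b>0$, a random state $x_b\in[K]$, and a value $v_b=v_b(x_b)\ge0$. The vector $x$ is drawn from a distribution $\dist$, and all input numbers are rational. Opening $b$ costs $c_b$ and reveals $x_b$. When distinct states have distinct values, this is the same as revealing the value. A strategy that stops after opening a nonempty set $\mathcal O$ pays
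\[
\sum_{b\in\mathcal O}c_b+\min_{b\in\mathcal O}v_b .
\]

\paragraph{Benchmarks.} A \emph{fully-adaptive} strategy chooses the next box, and whether to stop, based on everything it has seen. We write $\opt$ for the least expected cost of such a strategy. It is attained by a deterministic one. A \emph{partially-adaptive} strategy must open the boxes in an order fixed in advance.

\subsection{Weitzman's Algorithm}
The \emph{reservation value} $\sigma_b$ is defined by $\E[(\sigma_b-v_b)^+]=c_b$. For independent boxes it is optimal to open them by increasing $\sigma_b$, stopping once the best value seen is at most the next reservation value. The two variants in~\cite{GT23} recompute the $\sigma_b$ after each step, treating opened boxes as free. Variant~1 conditions on not having stopped, and Variant~2 conditions on the values seen.

We will generalize an equivalent description. Suppose we have one box and an \emph{outside option}, which lets us quit for a price $t$. The optimal cost is
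\begin{equation}\label{eq:single}
\min\{t,\;c_b+\E[\min(v_b,t)]\}=\E[\min(W_b,t)],\qquad\text{where } W_b=\max(v_b,\sigma_b).
\end{equation}
For independent boxes $\opt=\E[\min_b W_b]$~\cite{KWW16}.

\subsection{Markov Trees and Regions}
We call $\dist$ a \emph{Markov tree} if the boxes are the vertices of a rooted tree $T$ and the states are generated as follows. The root's state is drawn from a given distribution. Every other state is drawn from a given distribution that depends only on the state of the parent. A \emph{Markov chain} is the case of a path rooted at an endpoint. Given the states of any set $S$, the components of $T-S$ are independent, and the law of each depends only on the states of its neighbors in $S$.

A box is \emph{branching} if it has at least two children. Define
\[
\lambda=\max\{c_a/c_b:\ a\text{ is branching and $b$ is a proper descendant of }a\},
\]
with $\lambda=0$ if no box is branching. Thus $\lambda=0$ for chains, and $\lambda\le1$ when costs are equal.

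To keep the number of subproblems small we use the standard closure under lowest common ancestors. A set $S$ is \emph{closed} if $\lca(a,b)\in S$ for all $a,b\in S$. Connected sets are closed, and so are intersections of closed sets. We write $\cl(S)$ for the smallest closed superset of $S$, and $\partial C$ for the set of neighbors of $C$ outside $C$. In a chain every set is closed and the components below are intervals.

\begin{lemma}\label{lem:closure}
Let $S$ be closed, let $C$ be a component of $T-S$, and let $j\in C$.
\begin{enumerate}
\item The set $\partial C$ is closed and has at most two boxes. At most $n^2$ sets $C$ can arise in this way.
\item We have $\cl(S\cup\{j\})=S\cup J_C(j)$ for a set $J_C(j)\subseteq C$ that depends only on $C$ and $j$. This set has at most two boxes, of total cost at most $(1+\lambda)c_j$.
\end{enumerate}
\end{lemma}

We defer the proof to Appendix~\ref{app:prelim}. A \emph{history} is a closed set $S$ together with an assignment $x_S$ of positive probability. Its \emph{regions} are the pairs $R=(C,x_{\partial C})$, where $C$ is a component of $T-S$. A region determines the conditional law of $x_C$. There are at most $n^2K^2$ regions over all histories.

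\section{Competing with the Fully-Adaptive}\label{sec:main}
Our algorithm works in \emph{phases}. Each phase has a threshold $z$ and looks for an \emph{acceptable} box, meaning one with $v_b\le z$. Within the phase we measure costs in units of $z/N$, where $N=200n$, and we round them down to $\hat c_b=\lfloor c_bN/z\rfloor$. The following definitions depend on $z$.

\paragraph{Splitting a region.} Let $R=(C,x_{\partial C})$. A set $A\subseteq C$ is \emph{admissible} for $R$ if $A\cup\partial C$ is closed. Revealing $x_A$ splits $R$ into a random family of smaller regions, which we denote by $R[A]$. If some box of $A$ is acceptable, we also add a special symbol $\star$ to $R[A]$. We abbreviate $R[J_C(j)]$ by $R[j]$.

\paragraph{Reservation distributions.} We assign to each region $R$ a random variable $W_R\in\{0,\dots,N\}$, by induction on its number of boxes. These variables are auxiliary: they are independent of each other and of the actual states. For a family $\cF$, let $W(\cF)=0$ if $\star\in\cF$. Otherwise let $W(\cF)=\min_{R\in\cF}W_R$, with $W(\emptyset)=N$. In analogy with~\eqref{eq:single}, define
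\begin{equation}\label{eq:rec}
V_R(t)=\min\Big\{t,\ \min_{j\in C}\big(\hat c_j+\E[\min(W(R[j]),t)]\big)\Big\},\qquad t=0,\dots,N.
\end{equation}
The expectation is over both the revealed states and the auxiliary variables. Every function of $t$ in the minimum is concave with increments in $[0,1]$. Hence so is $V_R$, and $V_R(0)=0$. We can therefore define the law of $W_R$ by $\Pr[W_R\ge t]=V_R(t)-V_R(t-1)$, which gives
\[
V_R(t)=\E[\min(W_R,t)].
\]
Let $p_R(t)=\Pr[W_R<t]$, a nondecreasing function with $p_R(0)=0$. We have $p_R(t)>0$ exactly when $V_R(t)<t$. In that case let $j_R(t)$ be a box attaining the minimum in~\eqref{eq:rec}.

\paragraph{The algorithm.} Set $\beta=1/6$. For a family $\cF$ and $1\le t\le N$, define
\[
P_\cF(t)=\prod_{R\in\cF}\big(1-p_R(t)\big),\qquad
Q_\cF(t)=\prod_{R\in\cF}\big(1-\beta p_R(t)\big),
\]
except that both are $0$ if $\star\in\cF$. Thus $P_\cF(t)=\Pr[W(\cF)\ge t]$. The set of open boxes will always be closed. We write $\cR$ for the family of its current regions, with $\star$ added if an open box is acceptable. When $\star\notin\cR$, we write $m(t)=\sum_{R\in\cR}p_R(t)$. Ties in Algorithm~\ref{alg:main} are broken by any fixed rule.

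\begin{algorithm}[ht]
\KwIn{Boxes with costs $c_b$, Markov tree $\dist$.}
\For(\tcp*[f]{a phase}){$k=0,1,2,\dots$}{
  $z\leftarrow z_k=(5/4)^k\min_b c_b$; compute the law of $W_R$ for every region $R$\;
  \While(\tcp*[f]{a round}){$\star\notin\cR$ and $m(N)>0$}{
    $y\leftarrow$ the smallest $t\le N$ with $m(t)\ge4$, or $N$ if there is none\;
    $y'\leftarrow$ the largest $t\le N$ with $m(t)\le 3m(y)$\;
    Choose $R\in\cR$ with $p_R(y)>0$ and $p_R(y')\le3p_R(y)$\label{line:choose}\;
    $\cF\leftarrow\{R\}$\;
    \While(\tcp*[f]{a move}){$1/2<Q_\cF(y)<1$}{
      Choose $R'=(C',x_{\partial C'})\in\cF$ with $p_{R'}(y)>0$, and let $j=j_{R'}(y)$\;
      Open the boxes of $J_{C'}(j)$, and replace $R'$ by $R'[j]$ in $\cF$ and in $\cR$\;
    }
  }
  \lIf{$\star\in\cR$}{stop and take the best open box}
}
\caption{Search with reservation distributions.}\label{alg:main}
\end{algorithm}

Line~\ref{line:choose} can always be executed. Indeed $m(y)>0$, and the regions with $p_R(y)>0$ satisfy $\sum p_R(y')\le m(y')\le3m(y)=3\sum p_R(y)$. Note also that $1\le y\le y'$. A round starts with $5/6\le Q_\cF(y)<1$, so it makes at least one move. Each move opens a new box, so there are at most $n$ moves and at most $n$ rounds in total.

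\begin{theorem}\label{thm:main}
For every Markov tree, Algorithm~\ref{alg:main} runs in polynomial time and has expected cost at most $200(1+\lambda)\,\opt$. In particular, it is a $200$-approximation for Markov chains with arbitrary costs.
\end{theorem}

Section~\ref{sec:props} proves two properties of the reservation distributions. Section~\ref{sec:round} bounds the cost of a round, and Section~\ref{sec:total} completes the proof.

\subsection{Properties of the Reservation Distributions}\label{sec:props}
Let $R$ be a region, let $j$ be one of its boxes, and let $M\in\{0,\dots,N\}$ be independent of $W_R$ and $W(R[j])$. Conditioning on $M$ in~\eqref{eq:rec} gives
\begin{equation}\label{eq:bellman}
\E[\min(W_R,M)]\le\hat c_j+\E[\min(W(R[j]),M)].
\end{equation}
So opening a box gains at most its cost. The next lemma shows that the gain is never negative. This is not automatic for a relaxation, because different cuts might relax the problem by different amounts.

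\begin{lemma}[Information never hurts]\label{lem:mono}
For every region $R$, every admissible set $A$ and every $t\in\{0,\dots,N\}$,
\[
\E[\min(W(R[A]),t)]\le V_R(t).
\]
\end{lemma}

\begin{proof}
Let $R=(C,x_{\partial C})$. We use induction on $|C|$. The claim is trivial if $V_R(t)=t$. Otherwise let $j=j_R(t)$ and $J=J_C(j)$, and define
\[
A'=\cl(\partial C\cup A\cup\{j\})\setminus\partial C .
\]
Since $C\cup\partial C$ is connected, it is closed, and so $A'\subseteq C$. Moreover $A'$ contains both $A$ and $J$. We reveal $A'$ in two different orders.

\emph{Revealing $J$ first.} Condition on $x_J$, and let $R'=(C',x_{\partial C'})$ be a region of $R[J]$. The set $A'\cap C'$ is admissible for $R'$, because
\[
(A'\cap C')\cup\partial C'=(A'\cup\partial C)\cap(C'\cup\partial C')
\]
is an intersection of closed sets. As $|C'|<|C|$, the induction hypothesis gives
\[
\E[\min(W(R'[A'\cap C']),M)]\le\E[\min(W_{R'},M)]
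\]
for every independent $M\in\{0,\dots,N\}$. The regions of $R[J]$ are conditionally independent. We may therefore split them one at a time, each time taking $M$ to be the minimum of $t$ and the value of $W$ on the rest of the current family. The final family is $R[A']$. Averaging over $x_J$, we get
\begin{equation}\label{eq:order1}
\E[\min(W(R[A']),t)]\le\E[\min(W(R[J]),t)]=V_R(t)-\hat c_j .
\end{equation}

\emph{Revealing $A$ first.} If $j\in A$, then $A'=A$ and~\eqref{eq:order1} proves the claim. Otherwise $j$ lies in a component $C''$ of $C\setminus A$, and $A'=A\cup J_{C''}(j)$ by Lemma~\ref{lem:closure}. Condition on $x_A$ and apply~\eqref{eq:bellman} to the region on $C''$. Take $M$ to be the minimum of $t$ and the value of $W$ on the rest of $R[A]$. Averaging over $x_A$, we get
\[
\E[\min(W(R[A]),t)]\le\hat c_j+\E[\min(W(R[A']),t)].
\]
Together with~\eqref{eq:order1}, this proves the claim.
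\end{proof}

A phase \emph{fails} if it ends without an acceptable box. In that case $p_R(N)=0$ for all $R\in\cR$. Failure certifies that every strategy is likely to be expensive.

\begin{lemma}\label{lem:cert}
Let $X$ be the total cost of any deterministic fully-adaptive strategy. If the phase with threshold $z$ fails in history $h$, then $\Pr[X>z/2\mid h]\ge1/2$.
\end{lemma}

\begin{proof}
Condition on $h$ and run the strategy from its beginning. Interrupt it just before its opening cost would exceed $z/2$. Let $h_i$ be the history obtained from $h$ by adding the first $i$ boxes of this run and taking the closure. The next step of the run is determined by $h_i$.

Let $\Psi_i=\E[W(\cF_i)\mid h_i]$, where $\cF_i$ is the family of regions of $h_i$, with $\star$ added if $h_i$ contains an acceptable box. Since the phase failed, $\Psi_0=N$. Suppose the next box is $j$. If $j$ is already in $h_i$, then $\Psi_{i+1}=\Psi_i$. Otherwise Lemma~\ref{lem:closure} and~\eqref{eq:bellman} give $\Psi_i\le\hat c_j+\E[\Psi_{i+1}\mid h_i]$.

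The rounded costs of the run sum to at most $N/2$. The final value of $\Psi$ is at most $N$, and it is $0$ if the run opened an acceptable box. Therefore
\[
N\le N/2+N\Pr[\text{the run opens no acceptable box}\mid h].
\]
If $X\le z/2$, then the run is not interrupted and it opens an acceptable box. The lemma follows.
\end{proof}

\subsection{Bounding the Cost of a Round}\label{sec:round}
We now define the potential. Independently for each region, let $\widetilde W_R$ equal $W_R$ with probability $\beta$, and $N$ otherwise. Define $\widetilde W(\cF)$ from these variables just as $W(\cF)$ was defined. In particular it is $0$ whenever $\star\in\cF$. Then $\Pr[\widetilde W(\cF)\ge t]=Q_\cF(t)$, and we set
\[
\Phi_\cF(u)=\E[\min(\widetilde W(\cF),u)]=\sum_{t=1}^uQ_\cF(t),\qquad u=0,\dots,N.
\]
For a single region we write $\Phi_R$ and $Q_R$. The potential of the algorithm is $\Phi_\cR(N)$.

\begin{lemma}\label{lem:move}
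Let $\star\notin\cF$, let $R\in\cF$ have $p_R(y)>0$, and let $j=j_R(y)$. Let $\cF'$ be obtained from $\cF$ by replacing $R$ with $R[j]$. Then:
\begin{enumerate}
\item[(a)] $\E[\Phi_{\cF'}(u)]\le\Phi_\cF(u)$ for every $u$;
\item[(b)] $\E[\Phi_{\cF'}(y)]\le\Phi_\cF(y)-\beta\,Q_\cF(y)\,\hat c_j$;
\item[(c)] $\E[P_{\cF'}(y)]\le P_\cF(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p_i\in[0,1]$, the function $s\mapsto\prod_i(1-sp_i)$ is convex on $[0,1]$. Hence every family $\cG$ satisfies $Q_\cG(t)\le1-\beta+\beta P_\cG(t)$; this is trivial if $\star\in\cG$. Summing over $t\le u$ with $\cG=R[j]$, we obtain
\begin{align*}
\E[\Phi_{R[j]}(u)]&\le(1-\beta)u+\beta\,\E[\min(W(R[j]),u)]\\
&\le(1-\beta)u+\beta V_R(u)-\beta\hat c_j\mathbf 1\{u=y\}
=\Phi_R(u)-\beta\hat c_j\mathbf 1\{u=y\}.
\end{align*}
The second inequality is Lemma~\ref{lem:mono} when $u\ne y$, and the choice of $j$ when $u=y$.

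Let $M=\widetilde W(\cF\setminus\{R\})$. Then $\Phi_\cF(u)=\E[\Phi_R(\min(M,u))]$, and the same identity holds for $\cF'$ with $R[j]$ in place of $R$. This gives (a). It also gives (b), because $\Pr[M\ge y]\ge Q_\cF(y)$.

For (c), the bound $V_R(t)\le\hat c_j+\E[\min(W(R[j]),t)]$ holds at $t=y-1$ and is tight at $t=y$. Subtracting gives $1-p_R(y)\ge\E[P_{R[j]}(y)]$. Now multiply by the factors of the other regions.
\end{proof}

By (b), a move pays for itself at the single point $y$. The potential, however, evaluates $\Phi_R$ at a random point determined by the other regions, and that point may almost never equal $y$. A full round spreads the gain over the interval $[y-1,y']$, which contains the random point with constant probability.

\begin{lemma}\label{lem:round}
Consider a round that starts with the family $\cR$ and ends with $\cR'$. Let $\hat C$ be the sum of $\hat c_j$ over its moves. Conditioned on the history at its start,
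\[
\frac2{75}\,\E[\hat C]\le\Phi_\cR(N)-\E[\Phi_{\cR'}(N)]+1 .
\]
\end{lemma}

\begin{proof}
Let $y,y',R$ be as in the algorithm, and let $\cF$ be the family at the end of the round. Define the gain
\[
G(u)=\Phi_R(u)-\E[\Phi_\cF(u)].
\]
By Lemma~\ref{lem:move}(a), $G(u)\ge0$ for all $u$. Every move is made while $Q(y)>1/2$, so Lemma~\ref{lem:move}(b) gives $G(y)\ge\E[\hat C]/12$.

\paragraph{Spreading the gain.} At the end of the round, either $Q_\cF(y)\le1/2$ or $Q_\cF(y)=1$. In the second case $P_\cF(y)=1$ as well. By Lemma~\ref{lem:move}(c), this case has probability at most $\E[P_\cF(y)]\le1-p_R(y)$. Therefore
\[
\E[Q_\cF(y)]\le1-\frac{p_R(y)}2 .
\]
For $y<t\le y'$, monotonicity in $t$ and the choice of $R$ now give
\[
\E[Q_\cF(t)]\le\E[Q_\cF(y)]\le1-\frac{p_R(y)}2\le1-\frac{p_R(y')}6\le Q_R(t).
\]
Since $G(t)-G(t-1)=Q_R(t)-\E[Q_\cF(t)]$, the gain is nondecreasing on $[y,y']$. The same formula shows that $G(y-1)\ge G(y)-1$. Thus
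\begin{equation}\label{eq:window}
G(u)\ge\frac{\E[\hat C]}{12}-1\qquad\text{for all }y-1\le u\le y'.
\end{equation}

\paragraph{Collecting the gain.} Let $M=\widetilde W(\cR\setminus\{R\})$. The round does not touch the other regions, so
\[
\Phi_\cR(N)-\E[\Phi_{\cR'}(N)]=\E[G(M)].
\]
By the choice of $y$ we have $m(y-1)<4$. Since $1-p/6\ge(5/6)^p$ for $p\in[0,1]$,
\[
\Pr[M\ge y-1]\ge(5/6)^4>0.48 .
\]
If $y'=N$, then $\Pr[M>y']=0$. Otherwise $y<N$, so $m(y)\ge4$ and $m(y'+1)>12$. The region $R$ contributes at most $1$ to this sum, so
\[
\Pr[M>y']\le e^{-11/6}<0.16 .
\]
In both cases $M\in[y-1,y']$ with probability at least $0.32$. Using~\eqref{eq:window} and $G\ge0$, we conclude that $\E[G(M)]\ge0.32\,\E[\hat C]/12-1=\frac2{75}\E[\hat C]-1$.
\end{proof}

\subsection{Bounding the Total Cost}\label{sec:total}

\begin{lemma}\label{lem:phase}
Condition on the history at the start of the phase with threshold $z$, and let $s$ be the probability that the algorithm stops in this phase. The expected opening cost of the phase is at most $(1+\lambda)\,z\,(37.5\,s+0.2)$.
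\end{lemma}

\begin{proof}
The potential $\Phi_\cR(N)$ starts at a value of at most $N$. It ends at $0$ if the algorithm stops, and at $N$ if the phase fails. Its expected decrease is thus at most $Ns$. There are at most $n$ rounds, so by Lemma~\ref{lem:round} the expected sum of $\hat c_j$ over all moves is at most $37.5(Ns+n)$.

By Lemma~\ref{lem:closure}, a move really costs at most $(1+\lambda)c_j\le(1+\lambda)(\hat c_j+1)z/N$. There are at most $n$ moves. The expected opening cost is therefore at most $(1+\lambda)z(37.5s+38.5\,n/N)$, and $38.5\,n/N<0.2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cert}, applied to a strategy that opens one box, a phase cannot fail once $z$ is at least twice the largest cost plus twice the largest value. So the number of phases is polynomial in the input size. Each phase evaluates~\eqref{eq:rec} on polynomially many regions. Appendix~\ref{app:time} checks that the numbers involved have polynomial length.

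Let $Z$ be the threshold of the phase in which the algorithm stops. We have $\sum_{k:z_k\le Z}z_k\le5Z$. By Lemma~\ref{lem:phase}, the expected opening cost is at most
\begin{equation}\label{eq:cost}
(1+\lambda)\sum_kz_k\big(37.5\Pr[Z=z_k]+0.2\Pr[Z\ge z_k]\big)\le38.5(1+\lambda)\,\E[Z].
\end{equation}
The value taken is at most $Z$. Hence $\E[\alg]\le39.5(1+\lambda)\,\E[Z]$.

Let $X$ be the cost of any deterministic strategy. Summing Lemma~\ref{lem:cert} over the histories in which phase $k$ fails gives $\Pr[Z>z_k]\le2\Pr[X>z_k/2]$. If $z_k\le t<z_{k+1}$, then $z_k/2>2t/5$, and so
\begin{equation}\label{eq:tail}
\Pr[Z>t]\le2\Pr[X>2t/5].
\end{equation}
This also holds for $0\le t<z_0$, because $X\ge z_0$. Integrating~\eqref{eq:tail} for an optimal strategy gives $\E[Z]\le5\,\opt$. Therefore $\E[\alg]\le197.5(1+\lambda)\,\opt$.
\end{proof}

\subsection{Bounded Treewidth}
Suppose now that $\dist(x)\propto\prod_\tau\psi_\tau(x_{B_\tau})$. Here the $B_\tau$ are the nonempty bags of a given tree decomposition of width $w$, and the $\psi_\tau$ are nonnegative tables. This includes Markov chains of order $w$, and Ising and Potts models on graphs of treewidth $w$.

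\begin{corollary}\label{cor:tw}
If all costs are equal, there is a $400(w+1)$-approximation to the fully-adaptive optimum that runs in time polynomial in the input size and $K^{w+1}$.
\end{corollary}

\begin{proof}
Let $c$ be the common cost. Build a new instance with one box for each bag $B_\tau$. It has cost $c$, state $x_{B_\tau}$ and value $\min_{b\in B_\tau}v_b$. The intersection of two adjacent bags separates the two sides of the decomposition, so these states form a Markov tree. Its transition probabilities are computed by the usual sum-product recursion, and it has $\lambda\le1$.

The optimum of the new instance is at most $\opt$, since we can open a bag containing $b$ whenever the original strategy opens $b$. Run Algorithm~\ref{alg:main} on the new instance, opening a bag by opening all of its boxes. This increases the cost by a factor of at most $w+1$.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}
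The first bound shows that the earlier rules do not suffice for chains. The second shows that some approximation is necessary unless $\mathrm P=\mathrm{NP}$. Both proofs are in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:gap}
There is a three-state Markov chain with unit costs for which $\opt\le\log_2n+1$, while every partially-adaptive strategy and both variants of Weitzman's rule have expected cost at least $n/8$.
\end{proposition}

\begin{proposition}\label{prop:hard}
Computing an optimal fully-adaptive strategy is NP-hard for three-state Markov chains.
\end{proposition}

We also explain why a condition on the costs appears for trees. Take any distribution given as a list of $m$ scenarios. Add a prohibitively expensive root whose state is the scenario, and attach the original boxes to it as leaves. This is a Markov tree with $K=m$. So trees with unrestricted costs contain the explicit-support problem, for which the guarantee of~\cite{CGMT21} is $O(\log m)$. Our results do not cover such hidden variables. We also leave open whether chains admit an approximation scheme.

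\section{Learning from Samples}\label{sec:learning}
In this section all costs equal $1$. We know the functions $v_b(\cdot)$, which may be arbitrarily large, but we have only sample access to $\dist$.

\begin{theorem}\label{thm:learning}
Let $\dist$ be a Markov tree on an unknown tree. From $\widetilde O(K^3n^3\log(1/\delta))$ samples we can compute in polynomial time a strategy that, with probability at least $1-\delta$, has expected cost at most $400\,\opt$ under $\dist$.
\end{theorem}

We use the following result of Bhattacharyya et al.~\cite[Theorems 1.2 and 1.4]{BGPV21}. Given $\widetilde O(K^3n\varepsilon^{-1}\log(1/\delta))$ samples from a Markov tree $\dist$, the Chow--Liu algorithm with the add-one estimator returns a Markov tree $\hat\dist$ with $\mathrm{KL}(\dist\,\|\,\hat\dist)\le\varepsilon$, with probability at least $1-\delta$. The add-one estimator gives $\hat\dist$ full support.

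\begin{proof}[Proof of Theorem~\ref{thm:learning}]
By Pinsker's inequality, the stated number of samples gives a Markov tree $\hat\dist$ within total variation distance $\eta=1/(25n)$ of $\dist$. Run Algorithm~\ref{alg:main} for $\hat\dist$, but only for the phases with $z_k\le n$. If all of them fail, open every remaining box and take the best one. Let $z^*\le5n/4$ be the first threshold above $n$.

Let $X$ be the cost of an optimal strategy for $\dist$, extended arbitrarily to states of probability zero. Let $Y$ be the cost of our strategy, leaving out the value taken when all phases fail. Then $0\le Y\le2n$. The value left out is $\min_bv_b\le X$, so our cost is at most $Y+X$.

Let $Z^*=\min(Z,z^*)$, where $Z$ is the last threshold of the unmodified algorithm. As in~\eqref{eq:cost} with $\lambda\le1$, the phases that we run cost at most $77\,\E_{\hat\dist}[Z^*]$ in expectation under $\hat\dist$. The rest of $Y$ is either an acceptable value or the cost of the remaining boxes, and in both cases it is at most $Z^*$. Hence $\E_{\hat\dist}[Y]\le78\,\E_{\hat\dist}[Z^*]$. By~\eqref{eq:tail},
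\[
\E_{\hat\dist}[Z^*]\le\int_0^{z^*}2\Pr\nolimits_{\hat\dist}[X>2t/5]\,dt\le5\,\opt+2z^*\eta .
\]
Combining these bounds,
\[
\E_\dist[Y+X]\le\E_{\hat\dist}[Y]+2n\eta+\opt\le391\,\opt+197\,n\eta .
\]
This is at most $400\,\opt$, because $\opt\ge1$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $u$ be the box of $C$ closest to the root. Apart from the parent of $u$, every box of $\partial C$ is a child of a box in $C$. Suppose there are two such children $d$ and $d'$. Neither is an ancestor of the other, since the paths from $u$ to their parents lie in $C$. So $\lca(d,d')$ is the lowest common ancestor of their parents, which lies in $C$. This contradicts $S$ being closed.

Hence there is at most one such child $d$. The set $C$ is the subtree of $u$, with the subtree of $d$ removed if $d$ exists. This leaves at most $n^2$ possibilities for $C$. The parent of $u$ is an ancestor of $d$, so $\partial C$ is closed. This proves the first part.

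Let $J_C(j)=\{j,\lca(j,d)\}$ if $d$ exists, and $J_C(j)=\{j\}$ otherwise. This set lies in $C$ and in $\cl(S\cup\{j\})$, and it is closed. Now take $a\in J_C(j)$ and $s\in S$. If $s$ is in the subtree of $d$, then $\lca(a,s)=\lca(j,d)$. Otherwise $s$ is outside the subtree of $u$. Then $\lca(a,s)$ is the lowest common ancestor of $s$ and the parent of $u$, so it lies in $S$. Thus $S\cup J_C(j)$ is closed.

Finally, if $\lca(j,d)\ne j$, then $j$ and $d$ lie in the subtrees of different children of $\lca(j,d)$. That box is then a branching proper ancestor of $j$, and it costs at most $\lambda c_j$.
\end{proof}

\subsection{Running Time of Algorithm~\ref{alg:main}}\label{app:time}
There are at most $n^2K^2$ regions and $N+1$ values of $t$. For each pair, \eqref{eq:rec} ranges over at most $n$ boxes $j$ and $K^2$ outcomes of $x_{J_C(j)}$. Each outcome requires products over at most $n$ smaller regions. It remains to bound the length of the numbers.

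Multiply the root distribution and all transition matrices by a common denominator. Then $\dist$ is proportional to a product of nonnegative integer factors, one for the root and one for each edge. For a region $R=(C,x_{\partial C})$, let $\Gamma_R$ be the sum over $x_C$ of the product of the factors that involve $C$. This is a positive integer of polynomial length, and it is computed by the sum-product recursion.

Fix $j\in C$ and let $J=J_C(j)$. An outcome $x_J$ of positive probability has conditional probability $\omega\prod_{R'}\Gamma_{R'}/\Gamma_R$. Here $R'$ ranges over the resulting regions, and the integer $\omega$ is the product of the factors that involve $J$ but not $C\setminus J$. Hence
\[
\Gamma_R\,\E[\min(W(R[j]),t)]=\sum_{x_J}\omega\sum_{s=1}^t\prod_{R'}\big(\Gamma_{R'}\Pr[W_{R'}\ge s]\big),
\]
where the sum is over the outcomes with no acceptable box. Since $\hat c_j$ is an integer, induction shows that $\Gamma_RV_R(t)$ is always an integer. So each $p_R(t)$ is a fraction with denominator $\Gamma_R$. The quantities $m(t)$ and $Q_\cF(t)$ are sums and products of at most $n$ fractions of this length. The algorithm can therefore be run exactly in polynomial time.

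\subsection{Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Draw $\theta\in[n]$ with $\Pr[\theta=i]$ proportional to $2n-i$. These probabilities are strictly decreasing and at most $2/n$. Box $i$ has value $2n$ if $i<\theta$, value $0$ if $i=\theta$, and value $2n+1$ if $i>\theta$. The values form a three-state Markov chain. Binary search opens box $\theta$ within $\log_2n+1$ steps.

For any fixed order, with probability at least $1/2$ the box $\theta$ is not among the first $\lfloor n/4\rfloor$. In that event the strategy either opens more than $n/4$ boxes or takes a value of at least $2n$. Its expected cost is thus at least $n/8$. This covers Variant~1, which is partially adaptive.

For Variant~2, suppose boxes $1,\dots,i-1$ have been opened without finding $\theta$. Box $i$ has the largest posterior probability $q\ge1/n$ of containing $0$, so its reservation value is $1/q\le n$. Every other unopened box has a strictly larger reservation value, and the opened boxes have reservation value $2n$. So Variant~2 follows the fixed order $1,2,\dots,n$, and the same bound applies.
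\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
In Pandora's problem with \emph{nonobligatory inspection}, item $i$ has an independent reward $r_i$ and an inspection cost $c_i>0$. We select one item, which need not have been inspected, and we maximize its expected reward minus the inspection costs. Fu, Li and Liu~\cite{FLL23} prove that computing an optimal policy is NP-hard when $r_i\in\{0,\frac12,1\}$.

For each item $i$, create two consecutive boxes whose common state is $r_i$. The \emph{inspection} box has cost $c_i$ and value $3-r_i$. The \emph{commitment} box has cost $2$ and value $1-r_i$. Different pairs are independent, so this is a three-state Markov chain.

After opening a commitment box we hold a value of at most $1$. Another commitment box costs more than it can save, and inspection boxes have value at least $2$. An optimal strategy therefore stops at once. So opening the commitment box of $i$ amounts to selecting item $i$, and stopping without one amounts to selecting the best inspected item. In both cases the total cost is $3$ minus the payoff in the original problem. Optimal strategies for the chain thus give optimal policies for that problem.
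\end{proof}

\end{document}
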